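\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{\bf A short proof of the Painlev\'e formula for the limiting
distributions of non-null complex sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik expressed the Baik--Ben Arous--P\'ech\'e distributions through the
Riemann--Hilbert problem for the Painlev\'e II equation. We give a short
proof of his formula, valid for every rank and all complex parameters. A
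one-line identity for the resolvent of the Airy operator shows that the
determinant defining these distributions is a Wronskian. Moving the endpoint
of the operator is a Volterra transformation, which leaves this Wronskian
unchanged. The same identity locates the rank one function in an explicit
solution of the Riemann--Hilbert problem. No approximating model, tau
function or Lax pair is needed.
\end{abstract}

\section{Introduction}

We write
\begin{equation}\label{eq:Airy}
  \Ai(u)=\frac1{2\pi}\int e^{i(\frac13a^3+ua)}\,da
\end{equation}
for the Airy function. Here and below, contours run from
$\infty e^{5i\pi/6}$ to $\infty e^{i\pi/6}$. For real $x$, let $\A_x$ be the
operator on $L^2((x,\infty))$ with the \emph{Airy kernel}
\begin{equation}\label{eq:kernel}
  \A(u,v)=\int_0^\infty \Ai(u+z)\Ai(z+v)\,dz .
\end{equation}
The operator $1-\A_x$ is invertible, and $F_0(x):=\det(1-\A_x)$ is the GUE
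Tracy--Widom distribution function \cite{TW}. We put $R_x:=(1-\A_x)^{-1}$ and
$\langle\phi,\psi\rangle:=\int_x^\infty\phi(u)\psi(u)\,du$, with no complex
conjugation.

Given $w_1,\dots,w_k\in\C$, let
\begin{equation}\label{eq:st}
  s^{(m)}(u):=\frac1{2\pi}\int e^{i(\frac13a^3+ua)}
     \prod_{j=1}^m\frac1{w_j+ia}\,da,
  \qquad
  t^{(n)}(u):=\frac1{2\pi}\int e^{i(\frac13a^3+ua)}
     \prod_{j=1}^{n-1}(w_j-ia)\,da,
\end{equation}
where the first contour passes below the poles $iw_j$ and empty products
equal $1$. Define
\begin{equation}\label{eq:Fk}
  F_k(x;w_1,\dots,w_k):=F_0(x)\det G,\qquad
  G:=\bigl(\delta_{mn}-\langle R_xs^{(m)},t^{(n)}\rangle\bigr)_{1\le m,n\le k}.
\end{equation}
The function $s^{(m)}$ may grow exponentially. For such a function $\phi$,
the expression $R_x\phi$ means $\phi+R_x\A_x\phi$; see Lemma~\ref{lem:op}.

Baik, Ben Arous and P\'ech\'e \cite{BBP} found $F_k$ as the limit law of the
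largest eigenvalue of a complex sample covariance matrix with $k$ population
eigenvalues near the critical value. Baik \cite{Baik} then obtained a
Painlev\'e formula for $F_k$, and our aim is a short proof of that formula.
Besides the invertibility of $1-\A_x$, which \eqref{eq:Fk} presupposes, we
quote only two facts about the Airy function: it is bounded on $\R$, and it
and each of its derivatives decay faster than any exponential at $+\infty$.

\subsection{Results}

The three statements of this subsection are Theorem 1.1, Theorem 1.2 and
Corollary 1.3 of \cite{Baik}.

\subsubsection{Determinantal formula}

For $w\in\C$ let
\begin{equation}\label{eq:Cf}
  C_w(u):=\frac1{2\pi}\int \frac{e^{i(\frac13a^3+ua)}}{w+ia}\,da,
  \qquad
  f(x,w):=1-\langle R_xC_w,\Ai\rangle ,
\end{equation}
with the contour passing below $iw$. We write $D_x=\partial/\partial x$.

\begin{thm}\label{thm:det}
Let $x\in\R$ and $k\ge1$. If $w_1,\dots,w_k\in\C$ are distinct, then
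\begin{equation}\label{eq:main}
  F_k(x;w_1,\dots,w_k)=F_0(x)\,
  \frac{\det\bigl((w_m+D_x)^{n-1}f(x,w_m)\bigr)_{1\le m,n\le k}}
       {\prod_{1\le m<n\le k}(w_n-w_m)} .
\end{equation}
At coinciding parameters, \eqref{eq:main} holds with the quotient evaluated
by l'H\^opital's rule.
\end{thm}

\begin{rem}
The proof in \cite{Baik} uses several rounds of row and column operations,
followed by an induction based on the $x$-derivative of the resolvent.
Bertola and Cafasso \cite{BC} recovered the formula, and generalized it
considerably, by identifying Fredholm determinants with tau functions and
computing their variation under Schlesinger transformations. Baik and Wang
\cite{BW} proved a related reduction to rank one for finite matrices.
Bloemendal and Vir\'ag \cite{BV1,BV2} connected the Painlev\'e formulas with
a partial differential equation that characterizes the spiked laws.
\end{rem}

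\subsubsection{Painlev\'e formula}

Fix $x\in\R$ and consider the following Riemann--Hilbert problem for a
$2\times2$ matrix $M(z;x)$.
\begin{itemize}
\item[(a)] $M$ is analytic in $z\in\C\setminus\R$, with continuous boundary
values $M_+$ from below and $M_-$ from above.
\item[(b)] On the real line,
\begin{equation}\label{eq:jump}
  M_+(z;x)=M_-(z;x)
  \begin{pmatrix}1&-e^{-2i(\frac43z^3+xz)}\\
  e^{2i(\frac43z^3+xz)}&0\end{pmatrix}.
\end{equation}
\item[(c)] $M$ is bounded, and for some $\epsilon\in(0,\pi/2)$ we have
$M=I+O(z^{-1})$ as $z\to\infty$ in the sectors
$\epsilon<|\arg z|<\pi-\epsilon$.
\end{itemize}
This is the problem associated with the Hastings--McLeod solution of the
Painlev\'e II equation $q''=2q^3+xq$; see \cite{DZ}. The orientation of the
contour is that of \cite{Baik}.

\begin{thm}\label{thm:Pain}
The problem {\rm(a)--(c)} has a unique solution, and
\begin{equation}\label{eq:fPain}
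  f(x,w)=\begin{cases}
   M_{22}(-\frac12iw;x), & \re w>0,\\[2pt]
   -M_{21}(-\frac12iw;x)\,e^{\frac13w^3-xw}, & \re w<0 .
  \end{cases}
\end{equation}
For $\re w=0$ both formulas hold with the corresponding boundary values.
\end{thm}

The two theorems combine to give the main result.

\begin{cor}
For all $x\in\R$, $k\ge1$ and $w_1,\dots,w_k\in\C$, the function
\eqref{eq:Fk} is given by \eqref{eq:main}, with $f$ read off from the
Painlev\'e II Riemann--Hilbert problem by \eqref{eq:fPain}.
\end{cor}

\begin{rem}
In \cite{Baik}, \eqref{eq:fPain} is the scaling limit of an identity for
orthogonal polynomials on the unit circle. That route needs the
Geronimo--Case--Borodin--Okounkov formula, the Riemann--Hilbert asymptotics
of \cite{BR} and a steepest-descent analysis. An unpublished argument of
Widom, reported in \cite{Baik}, checks the two Lax pair equations instead.
Baik, Liechty and Schehr \cite[Section 3]{BLS} carry out such a check, and
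their resolvent formulas are combinations of the functions $\alpha,\beta$ of
Section~\ref{sec:Pain}. Solving a problem of this type by means of a Hankel
operator is the classical Marchenko method, applied to Painlev\'e II in
\cite{AS}; recent versions are in \cite[Section 5]{Kr} and
\cite[Section 2.1]{Bo}. Our matrix $M$ has the form suggested by that method.
We verify (a)--(c) directly and use no result from these papers.
\end{rem}

\subsection{Outline of the proof and Wronskians at a moving endpoint}

Both theorems are deduced from the \emph{reflection identity} of
Lemma~\ref{lem:refl}, which relates $R_xC_w$ to $R_xC_{-w}$. It shows that,
up to elementary factors, $f(x,w)$ is the value of $(R_xC_{-w})(u)$ at the
endpoint $u=x$, and $\det G$ is the Wronskian in $u$ of the functions
$(R_xC_{-w_m})(u)$ at that endpoint. The numerator of \eqref{eq:main} is the
Wronskian in $x$ of the endpoint values. Theorem~\ref{thm:det} is thus a
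special case of the following fact, whose proof uses only the smoothness and
decay of the kernel and the existence of $R_x$.

\begin{prop}\label{prop:W}
Let $\Phi_1,\dots,\Phi_k$ be smooth functions on $\R$. Suppose that for some
$N\ge0$ they and all their derivatives are $O(e^{Nu})$ as $u\to+\infty$. Then
\begin{equation}\label{eq:W}
  \det\Bigl(D_u^{n-1}(R_x\Phi_m)(u)\big|_{u=x}\Bigr)_{1\le m,n\le k}
  =\det\Bigl(D_x^{n-1}\bigl[(R_x\Phi_m)(x)\bigr]\Bigr)_{1\le m,n\le k}.
\end{equation}
\end{prop}

For Theorem~\ref{thm:Pain} we multiply one entire matrix function by two
triangular matrices. The jump condition is then automatic, and the condition
at infinity reduces to the trivial bound on a Laplace transform.

\begin{rem}
The Volterra equation behind Proposition~\ref{prop:W} is an integrated form
of the classical formula for the dependence of a resolvent on its endpoint;
see \cite{GK}, and also \cite[Section 4]{BLS}. At the single point $u=x$,
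the reflection identity amounts to the symmetry under $w\mapsto-w$ recorded
in \cite{BR} and \cite[Lemma 1.4]{Baik}. The simplification here comes from
proving that identity first, for all $u\ge x$, and reading the determinantal
formula as an instance of \eqref{eq:W}.
\end{rem}

Section~\ref{sec:refl} establishes the reflection identity.
Theorem~\ref{thm:det}, Proposition~\ref{prop:W} and Theorem~\ref{thm:Pain}
are proved in Sections~\ref{sec:det}, \ref{sec:W} and \ref{sec:Pain},
respectively.

\section{The reflection identity}\label{sec:refl}

For $N\ge0$, let $\B_x^N$ be the Banach space of continuous functions on
$[x,\infty)$ with finite norm $\sup_{u\ge x}e^{-N(u-x)}|\phi(u)|$. Introduce
the Hankel operator
\begin{equation}\label{eq:H}
  (H_x\phi)(u):=\int_x^\infty\Ai(u+v-x)\,\phi(v)\,dv,\qquad u\ge x .
\end{equation}
By \eqref{eq:kernel}, $H_x^2=\A_x$. The first lemma is routine; it allows us
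to apply $R_x$ to exponentials.

\begin{lem}\label{lem:op}
The operators $H_x$ and $R_x$ are bounded on $\B_x^N$ and commute. If
$\B_x^N$ is identified with $\B_0^N$ by translation, they are $C^\infty$
functions of $x$ in operator norm.
\end{lem}

\begin{proof}
By the decay of $\Ai$, the operator $H_x$ is bounded on $\B_x^N$, and its
values are smooth functions in $L^2$. By the Cauchy--Schwarz inequality it
also maps $L^2$ into $\B_x^0$. A null vector of $1-H_x^2$ in $\B_x^N$
therefore lies in $L^2$, and so vanishes. Given $\phi\in\B_x^N$, let
$\chi\in L^2$ solve $(1-H_x^2)\chi=H_x^2\phi$. Then
$\chi=H_x^2(\phi+\chi)\in\B_x^0$ and $(1-H_x^2)(\phi+\chi)=\phi$. Hence
$1-H_x^2$ is a bounded bijection of $\B_x^N$, and its inverse is bounded and
commutes with $H_x$. After translation, $H_x$ has the kernel $\Ai(x+u+v)$ on
$[0,\infty)$. All $x$-derivatives of this kernel define bounded operators,
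locally uniformly in $x$. Thus $H_x$, and with it $R_x$, is smooth.
\end{proof}

When $x$ is fixed we abbreviate $H=H_x$ and $R=R_x$, and set
\[
  e_w(u):=e^{w(u-x)},\qquad \theta=\theta(w):=\tfrac13w^3-xw .
\]
Note that $\theta$ is odd and that
$(He_w)(u)=\int_0^\infty e^{wt}\Ai(u+t)\,dt$.

\begin{lem}
For $u\ge x$,
\begin{align}
  C_w(u)&=e^{\theta}e_{-w}(u)-(He_w)(u), && w\in\C, \label{eq:C1}\\
  C_w(u)&=\int_0^\infty e^{-wt}\Ai(u-t)\,dt, && \re w>0. \label{eq:C2}
\end{align}
\end{lem}

\begin{proof}
Move the contours in \eqref{eq:Airy} and \eqref{eq:Cf} to a line
$\im a=\delta>0$, along which the integrands have Gaussian decay. If
$\delta>\re w$, we cross the pole $a=iw$, which contributes
$e^{\frac13w^3-uw}=e^\theta e_{-w}(u)$, and on the line
$(w+ia)^{-1}=-\int_0^\infty e^{(w+ia)t}dt$. If $\delta<\re w$, no pole is
crossed, and $(w+ia)^{-1}=\int_0^\infty e^{-(w+ia)t}dt$. Fubini's theorem
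gives \eqref{eq:C1} in the first case and \eqref{eq:C2} in the second.
\end{proof}

Now define
\[
  Y_w:=e_w-HRC_w .
\]
Differentiating under the integral in \eqref{eq:H}, we get, for every
polynomial $p$,
\begin{equation}\label{eq:pY}
  \bigl(p(D_u)Y_w\bigr)(x)=p(w)-\langle RC_w,\,p(D_u)\Ai\rangle .
  \qquad\text{In particular,}\quad Y_w(x)=f(x,w).
\end{equation}

\begin{lem}[Reflection identity]\label{lem:refl}
For every $w\in\C$ we have $Y_w=e^{\theta}RC_{-w}$.
\end{lem}

\begin{proof}
Using \eqref{eq:C1} first for $w$ and then for $-w$,
\[
  (1-H^2)Y_w=e_w-H(He_w+C_w)=e_w-e^\theta He_{-w}=e^\theta C_{-w}. \qedhere
\]
\end{proof}

After translation to $[0,\infty)$, the function $e_w$ is independent of $x$,
and it is an analytic $\B_0^N$-valued function of $w$ for $|\re w|<N$. So
Lemma~\ref{lem:op} and \eqref{eq:C1} show that $f(x,w)$ is smooth in $x$ and
that every $D_x^nf(x,w)$ is entire in $w$.

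\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

Put $p_n(z):=\prod_{j<n}(w_j-z)$, so that $t^{(n)}=p_n(D_u)\Ai$. For
$w\in\{w_1,\dots,w_k\}$, Newton's interpolation formula reads
\[
  \frac1{w+ia}=\sum_{m=1}^k\frac{p_m(w)}{\prod_{j\le m}(w_j+ia)} .
\]
Indeed, the $m$th term equals $r_m-r_{m+1}$, where
$r_m=\frac1{w+ia}\prod_{j<m}\frac{w_j-w}{w_j+ia}$, and $r_{k+1}=0$. Inserting
this in \eqref{eq:Cf} gives $C_w=\sum_mp_m(w)s^{(m)}$, an expansion that is
also the starting point of \cite[Section 3]{Baik}. By \eqref{eq:Fk} and
\eqref{eq:pY},
\[
  \sum_{m=1}^kp_m(w_j)\,G_{mn}
  =p_n(w_j)-\langle RC_{w_j},t^{(n)}\rangle
  =\bigl(p_n(D_u)Y_{w_j}\bigr)(x),\qquad 1\le j,n\le k.
\]
Take determinants. Since $p_n$ has degree exactly $n-1$, replacing $p_n(z)$
by $z^{n-1}$ multiplies $\det(p_n(w_j))$ and
$\det\bigl((p_n(D_u)Y_{w_j})(x)\bigr)$ by the same nonzero constant. Hence
\begin{equation}\label{eq:GW}
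  \prod_{m<n}(w_n-w_m)\cdot\det G
  =\det\Bigl(D_u^{n-1}Y_{w_m}(u)\big|_{u=x}\Bigr)_{1\le m,n\le k}.
\end{equation}

The functions $\Phi_m:=e^{\frac13w_m^3}C_{-w_m}$ do not depend on $x$, and
by \eqref{eq:C1} they satisfy the hypothesis of Proposition~\ref{prop:W}.
Lemma~\ref{lem:refl} and \eqref{eq:pY} say that, for every $x$,
\[
  R_x\Phi_m=e^{xw_m}Y_{w_m},\qquad (R_x\Phi_m)(x)=e^{xw_m}f(x,w_m).
\]
Divide the $m$th row on each side of \eqref{eq:W} by $e^{xw_m}$. As
$e^{-xw}D_xe^{xw}=w+D_x$, the right side of \eqref{eq:GW} equals
$\det\bigl((w_m+D_x)^{n-1}f(x,w_m)\bigr)$. This proves \eqref{eq:main}.

For parameters in a bounded set, a single contour serves in \eqref{eq:st},
and $\im a$ is bounded below on it. Thus $s^{(m)}$ depends analytically on
the parameters as an element of $\B_x^N$ for large $N$, and $F_k$ is entire
in $w_1,\dots,w_k$. At coinciding parameters $F_k$ is therefore the limit of
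the right side of \eqref{eq:main}. The numerator there is entire, so the
limit is given by l'H\^opital's rule. \qed

\section{Proof of Proposition \ref{prop:W}}\label{sec:W}

Fix $x$, and set
\[
  \phi_m:=R_x\Phi_m,\qquad \psi_m(y):=(R_y\Phi_m)(y),\qquad
  \rho(y,t):=\bigl(R_y\A(\cdot,t)\bigr)(y).
\]
The function $\phi_m=\Phi_m+H_x^2\phi_m$ is smooth on $[x,\infty)$. The
functions $\psi_m$ and $\rho$ are smooth by Lemma~\ref{lem:op}, because the
translates $\Phi_m(y+\cdot)$ and $\A(y+\cdot,t)$ depend smoothly on $y$ and
$t$ in $\B_0^N$.

Let $y\ge x$. Splitting the integral in $(1-\A_x)\phi_m=\Phi_m$ at $y$ gives
\[
  (1-\A_y)\phi_m=\Phi_m+\int_x^y\A(\cdot,t)\,\phi_m(t)\,dt
  \qquad\text{on }[y,\infty).
\]
Apply $R_y$ and evaluate at $y$. The result is the Volterra equation
\[
  \phi_m(y)=\psi_m(y)+\int_x^y\rho(y,t)\,\phi_m(t)\,dt .
\]
At $y=x$, the $n$th derivative of the integral is a linear combination of
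$\phi_m(x),\dots,\phi_m^{(n-1)}(x)$ whose coefficients do not depend on $m$.
So the matrix $\bigl(\psi_m^{(n-1)}(x)\bigr)$ arises from
$\bigl(\phi_m^{(n-1)}(x)\bigr)$ by adding to each column a combination of
the earlier ones. The two determinants are equal, which is \eqref{eq:W}.
\qed

\section{Proof of Theorem \ref{thm:Pain}}\label{sec:Pain}

We use the variable $w=2iz$. The lower half of the $z$-plane becomes
$\re w>0$, and $-2i(\frac43z^3+xz)=\theta(w)$. The functions
\[
  \alpha(w):=(Re_w)(x),\qquad \beta(w):=(RHe_w)(x)
\]
are entire. By \eqref{eq:pY}, Lemma~\ref{lem:refl} and \eqref{eq:C1},
\begin{equation}\label{eq:fab}
  f(x,w)=e^\theta(RC_{-w})(x)=\alpha(w)-e^\theta\beta(-w).
\end{equation}
Define the entire matrix functions
\[
  X(w):=\begin{pmatrix}\alpha(-w)&\beta(w)\\ \beta(-w)&\alpha(w)\end{pmatrix},
  \qquad
  X_+:=X\begin{pmatrix}1&-e^{\theta}\\0&1\end{pmatrix},
  \qquad
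  X_-:=X\begin{pmatrix}1&0\\-e^{-\theta}&1\end{pmatrix},
\]
and let $M(z;x):=X_\pm(w)$ for $\pm\re w>0$. By \eqref{eq:fab},
$(X_+)_{22}=f$ and $(X_-)_{21}=-e^{-\theta}f$, which is \eqref{eq:fPain}.
Condition (a) is clear, and (b) holds because
\[
  \begin{pmatrix}1&0\\-e^{-\theta}&1\end{pmatrix}^{-1}
  \begin{pmatrix}1&-e^{\theta}\\0&1\end{pmatrix}
  =\begin{pmatrix}1&-e^{\theta}\\e^{-\theta}&0\end{pmatrix}.
\]

We turn to (c). The matrix $X_-(w)$ is $X_+(-w)$ with its rows and its
columns interchanged, so it is enough to consider $X_+$ for $\re w\ge0$. Put
$h_w:=He_{-w}$. From $R-1=HRH$, \eqref{eq:C1} and $f=1-(HRC_w)(x)$,
\begin{equation}\label{eq:XI}
  X_+(w)-I=\begin{pmatrix}(HRh_w)(x)&-(RC_w)(x)\\
                          (Rh_w)(x)&-(HRC_w)(x)\end{pmatrix}.
\end{equation}
For $\re w\ge1$, the functions $h_w(u)$ and $C_w(u)$ are the Laplace
transforms $\int_0^\infty e^{-wt}\Ai(u\pm t)\,dt$ by \eqref{eq:C2}, so both
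are bounded by $\sup|\Ai|/\re w$. For $0\le\re w\le1$ and $u\ge x$ they are
uniformly bounded by \eqref{eq:C1}, since there
\[
  |(He_{\pm w})(u)|\le\int_x^\infty e^{v-x}|\Ai(v)|\,dv,
  \qquad
  |e^\theta e_{-w}(u)|=|e^{\frac13w^3-uw}|\le e^{\frac13+|x|}.
\]
As $H$ and $R$ are bounded on $\B_x^0$, it follows from \eqref{eq:XI} that
\[
  \|M(z;x)-I\|\le\frac{K(x)}{1+|\im z|},\qquad z\in\C\setminus\R,
\]
for some constant $K(x)$. This gives (c) for every $\epsilon$.

Uniqueness is the usual application of Liouville's theorem. The jump matrix
has determinant $1$, so $\det M$ extends to a bounded entire function, and
this function equals $1$ by (c). If $\widetilde M$ is another solution, then
$\widetilde MM^{-1}$ likewise extends to a bounded entire function, which
equals $I$. \qed

\end{document}
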